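\documentclass[10pt]{amsart}
\usepackage[a4paper,hmargin=2.4cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The Free Energy with Inhomogeneous Noise: A Short Proof]
{A Short Proof of the Free Energy Formula for Low-rank Matrix Estimation with Inhomogeneous Noise}
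\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Guionnet, Ko, Krzakala and Zdeborov\'a for the limiting free energy of finite-rank matrix estimation through inhomogeneous channels. A single Gaussian interpolation yields both bounds. They match because two independent samples from any measure on bounded configurations have a nearly positive semidefinite overlap with probability bounded below, a fact that follows from the second derivative test. The Hamiltonian is never perturbed, and neither overlap concentration nor a cavity computation is needed. General channels, block profiles and kernel profiles are all covered.
\end{abstract}

\maketitle

\section{Introduction}

When data are collected on pairs of objects, some pairs are usually measured more reliably than others. A natural model hides a vector $x_i^0\in\R^\kappa$ at each of $N$ vertices and reveals, for each pair $i<j$, an observation
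\begin{equation}\label{eq:model}
D_{ij}\sim P_{ij}\Big(\,\cdot\;\Big|\;\frac{x_i^0\cdot x_j^0}{\sqrt N}\Big)
\end{equation}
through a channel that depends on the pair. Spiked matrices with a variance profile are of this form, and so is the dense version of the degree-corrected stochastic block model \cite{KN}.

Guionnet, Ko, Krzakala and Zdeborov\'a \cite{GKKZ} proved that the free energy of \eqref{eq:model} converges to the supremum of a replica symmetric functional, provided that the Fisher informations of the channels form a positive semidefinite profile. The lower bound is a standard interpolation, and most of their work goes into the upper bound. In this paper we show that the upper bound follows from the same interpolation and one elementary lemma.

\subsection{Highlights of the proof}
The argument has three parts.
\begin{enumerate}
\item[(i)] \textbf{Universality, one observation at a time.} Up to a negligible error, the free energy gained from one observation depends on its channel only through the Fisher information (Lemma~\ref{lem:one}). This reduces the problem to Gaussian noise.

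\item[(ii)] \textbf{One interpolation for both bounds.} At any positive semidefinite $Q$, the replica symmetric functional lies below the free energy. It also lies above the free energy of a penalized system, in which the overlap with the signal pays for its distance to $Q$ (Proposition~\ref{prop:interp}).

\item[(iii)] \textbf{A positive overlap is never rare.} Every measure on configurations has an exponential tilt with bounded density and small covariance. Under this tilt the overlap of two samples is close to the self-overlap of the mean, which is positive semidefinite (Lemma~\ref{lem:tilt}). By the Efron--Stein inequality, the penalty in (ii) is then negligible for some $Q$.
\end{enumerate}
Besides the Efron--Stein inequality, we use only Bayes' rule, Gaussian integration by parts and basic real analysis. No result of \cite{GKKZ} is used.

\subsection{Relation with previous work}
For homogeneous noise, the formula was predicted in \cite{LKZ} and proved in \cite{KXZ,BDM,LM}. The upper bound in \cite{LM} combines a perturbation with a cavity computation. In \cite{GKKZ}, the perturbation consists of countably many $p$-spin channels. It is followed by overlap concentration, a synchronization argument showing that the overlap matrices are symmetric, and the Aizenman--Sims--Starr scheme.

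Two other methods apply to Gaussian block models. Adaptive interpolation \cite{BM,ACCM,Reeves,BR} solves a differential equation for the interpolation path and proves overlap concentration along it. The Hamilton--Jacobi method \cite{CMX} identifies the limit as a viscosity solution. The results of \cite{Reeves,BR,CMX} also reach profiles that are not positive semidefinite. Such profiles are outside the scope of both \cite{GKKZ} and this paper.

The closest work is the short proof of El Alaoui and Krzakala \cite{EK} for rank one and homogeneous Gaussian noise. We take from it the plan of applying Guerra's interpolation \cite{Guerra} at a prescribed overlap with the signal, that is, to the Franz--Parisi potential \cite{FP}, and then using concentration of the free energy. Our lower bound is that of \cite{KXZ}. In \cite{EK} every value $m$ of the overlap has to be treated. This leads to a max-min formula, and to a separate inequality that compares $m$ with $|m|$. Here the overlap is a family of non-symmetric matrices coupled through the profile. Part (iii) shows that only positive semidefinite values need to be considered, so those two steps disappear, even in rank one.

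Lemma~\ref{lem:tilt} is related to the pinning lemma \cite{Montanari} and to the decompositions of \cite{Eldan,EM}, which write a measure as a mixture of weakly correlated components. We need only one component, and we find it by maximizing a function. Reading a variance bound off the Hessian at an extremum is a device used by Mourrat \cite{Mourrat} for spin glasses.

Channel universality goes back to \cite{LKZ,KXZ,DAM}; see \cite{ZR} for a recent general version. Our proof is a Lindeberg replacement. It uses the expression of the gain from one observation through $y\ln y$, which is familiar from sparse models \cite{CKPZ}.

\section{Main results}

\subsection{Setting}
The signal $x^0=(x_1^0,\dots,x_N^0)$ has i.i.d.\ coordinates with law $P_0$ on $\R^\kappa$. Given $x^0$, the observations \eqref{eq:model} are independent. We write $|\cdot|$ for the Euclidean and Frobenius norms, and $\mathbb S_\kappa^+$ for the symmetric positive semidefinite $\kappa\times\kappa$ matrices.

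\begin{hyp}[Bounded Prior]\label{hyp:prior}
The rank $\kappa$ is fixed, and $P_0$ is supported in a ball $B=\{x\in\R^\kappa:|x|\le r\}$ with $r>0$.
\end{hyp}

\begin{hyp}[Regular Channels]\label{hyp:channel}
The law $P_{ij}(\cdot\,|\,w)$ has density $e^{g_{ij}(D,w)}$ with respect to a measure that does not depend on $w$. There is a constant $K$ such that, for all $N$, $i<j$, $D$ and $|w|\le r^2/\sqrt N$,
\[
|\partial_wg_{ij}(D,0)|\le K,\qquad |\partial_w^2g_{ij}(D,0)|\le K,\qquad |\partial_w^3g_{ij}(D,w)|\le K .
\]
\end{hyp}

We work in the Bayes optimal setting, where the free energy is built from the true prior and the true likelihood:
\begin{equation}\label{eq:FN}
F_N(g)=\frac1N\,\E\ln\int\exp\Big(\sum_{i<j}\Big[g_{ij}\Big(D_{ij},\frac{x_i\cdot x_j}{\sqrt N}\Big)-g_{ij}(D_{ij},0)\Big]\Big)\,dP_0^{\otimes N}(x).
\end{equation}
The \emph{noise profile} is the array of Fisher informations
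\[
\frac1{\Delta_{ij}}=\frac1{\Delta_{ji}}=\int\big(\partial_wg_{ij}(D,0)\big)^2\,P_{ij}(dD\,|\,0)\in[0,K^2].
\]

\subsection{The Equivalent Gaussian Model}
Given an array $a=(a_{ij})$ of non-negative numbers, let $F_N^G(a)$ be the free energy \eqref{eq:FN} of the observations
\begin{equation}\label{eq:gauss}
Y_{ij}=\sqrt{\frac{a_{ij}}N}\;x_i^0\cdot x_j^0+W_{ij},\qquad i<j,
\end{equation}
where the $W_{ij}$ are independent standard Gaussians.

\begin{theo}[Universality]\label{thm:univ}
Assume Hypotheses \ref{hyp:prior} and \ref{hyp:channel}. If $N\ge r^4$ and $a_{ij}\in[0,b]$ for all $i<j$, then
\[
\big|F_N(g)-F_N^G(a)\big|\le\frac{r^4}{2N^2}\sum_{i<j}\Big|\frac1{\Delta_{ij}}-a_{ij}\Big|+\frac{Cr^6}{\sqrt N},
\]
where $C$ depends only on $K$ and $b$.
\end{theo}

For a prior supported in a fixed cube, $r^2=O(\kappa)$. The choice $a_{ij}=1/\Delta_{ij}$ therefore gives the error $O(\kappa^3N^{-1/2})$ obtained in \cite{GKKZ}.

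\subsection{The Limit of the Free Energy}
For $h\in\mathbb S_\kappa^+$, and independent $x^0\sim P_0$ and $z\sim N(0,I_\kappa)$, set
\[
\psi(h)=\E\ln\int\exp\Big(x^\trans hx^0+x^\trans h^{1/2}z-\tfrac12x^\trans hx\Big)\,dP_0(x).
\]
This function is continuous, by dominated convergence. The main theorem of \cite{GKKZ} is the following.

\begin{theo}[Block Profiles]\label{thm:block}
Assume Hypotheses \ref{hyp:prior} and \ref{hyp:channel}. Suppose that $\{1,\dots,N\}$ is partitioned into sets $I_1,\dots,I_n$ with $|I_s|/N\to\rho_s>0$, and that $\Delta_{ij}=\Delta_{st}\in(0,\infty)$ for $i\in I_s$, $j\in I_t$. Suppose that the symmetric matrix $(1/\Delta_{st})_{s,t\le n}$ does not depend on $N$ and is positive semidefinite. Then
\begin{equation}\label{eq:block}
\lim_{N\to\infty}F_N(g)=\sup_{Q_1,\dots,Q_n\in\mathbb S_\kappa^+}\bigg\{\sum_{s}\rho_s\,\psi\Big(\sum_t\frac{\rho_tQ_t}{\Delta_{st}}\Big)-\sum_{s,t}\frac{\rho_s\rho_t}{4\Delta_{st}}\Tr(Q_sQ_t)\bigg\}.
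\end{equation}
\end{theo}

It takes no extra work to prove a more general statement. Let $T_i=[\frac{i-1}N,\frac iN)$ for $1\le i\le N$.

\begin{hyp}[Limiting Profile]\label{hyp:profile}
There are $b>0$ and a symmetric measurable kernel $\eta:[0,1]^2\to[0,b]$, defining a positive semidefinite operator on $L^2([0,1])$, such that
\begin{equation}\label{eq:profile}
\frac1{N^2}\sum_{i<j}\Big|\frac1{\Delta_{ij}}-a_{ij}\Big|\longrightarrow0,\qquad\text{where}\quad a_{ij}=N^2\int_{T_i\times T_j}\eta(u,v)\,du\,dv,
\end{equation}
possibly after relabelling the vertices for each $N$.
\end{hyp}

For integrable $M,M':[0,1]\to\R^{\kappa\times\kappa}$, put
\[
\tilde M(u)=\int_0^1\eta(u,v)M(v)\,dv,\qquad (M,M')_\eta=\int_0^1\Tr\big(\tilde M(u)^\trans M'(u)\big)\,du .
\]
This symmetric form is bounded by $b\|M\|_{L^1}\|M'\|_{L^1}$. It is positive semidefinite on $L^2$, hence on $L^1$ by density. So $\|M\|_\eta=(M,M)_\eta^{1/2}$ is a seminorm, and $\|M\|_\eta\le\sqrt b\,\|M\|_{L^1}$.

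Let $\cQ$ be the set of integrable functions $Q:[0,1]\to\mathbb S_\kappa^+$, and let $\cQ_r$ be the subset on which $|Q(u)|\le r^2$ for all $u$. For $Q\in\cQ$, the function $\tilde Q$ is bounded, and it takes values in $\mathbb S_\kappa^+$ because $\eta\ge0$. The replica symmetric functional is
\[
\varphi(Q)=\int_0^1\psi\big(\tilde Q(u)\big)\,du-\frac14\|Q\|_\eta^2 .
\]

\begin{theo}[General Profiles]\label{thm:main}
Under Hypotheses \ref{hyp:prior}, \ref{hyp:channel} and \ref{hyp:profile},
\[
\lim_{N\to\infty}F_N(g)=\sup_{Q\in\cQ}\varphi(Q)=\sup_{Q\in\cQ_r}\varphi(Q).
\]
\end{theo}

\begin{rem}\label{rem:kernel}
The kernel version of the formula in \cite{GKKZ} assumes that $1/\Delta_{\lfloor uN\rfloor,\lfloor vN\rfloor}$ converges uniformly to a positive semidefinite kernel $\eta(u,v)$, bounded above and away from zero. In that case $1/\Delta_{ij}-a_{i+1,j+1}\to0$ uniformly over $i<j<N$, and the pairs with $j=N$ contribute $O(1/N)$. Thus \eqref{eq:profile} holds after a cyclic shift of the labels, and Theorem~\ref{thm:main} contains that result as well.
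\end{rem}

\subsection{Outline of the Paper}
Section~\ref{sec:univ} proves Theorem~\ref{thm:univ}. Section~\ref{sec:lower} carries out the interpolation and deduces the lower bound. Section~\ref{sec:upper} proves the upper bound and ends with the proofs of Theorems \ref{thm:main} and~\ref{thm:block}.

\section{Universality in the Output Channel}\label{sec:univ}

Let $\delta=r^2/\sqrt N\le1$, so that $|x_i\cdot x_j|/\sqrt N\le\delta$ on $B^N$. In this section, constants depend only on $K$ and $b$.

Let $P(\cdot\,|\,w)$ be one of the channels in Hypothesis~\ref{hyp:channel} or in \eqref{eq:gauss}. Write $\E_0$ and $\|\cdot\|_3$ for the expectation and the $L^3$ norm under $P(\cdot\,|\,0)$. Let $L_w$ be the density of $P(\cdot\,|\,w)$ with respect to $P(\cdot\,|\,0)$, and let $S=\partial_wL_w|_{w=0}$. The Fisher information is $\E_0S^2$, and
\begin{equation}\label{eq:taylor}
\|S\|_3\le C,\qquad\|L_w-1-wS\|_3\le Cw^2\qquad\text{for }|w|\le\delta .
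\end{equation}
Indeed, under Hypothesis~\ref{hyp:channel} we have $|S|\le K$ and $\ln L_w=wS+O(w^2)$ uniformly in $D$. For a Gaussian channel with parameter $a\le b$, we have $L_w=e^{\sqrt a\,wY-aw^2/2}$ and $S=\sqrt a\,Y$, so the Fisher information is $a$. Moreover $\partial_w^2L_w=((\sqrt a\,Y-aw)^2-a)L_w$ is bounded in $L^3$ for $|w|\le1$, and Taylor's formula gives \eqref{eq:taylor}.

\begin{lem}[Gain from One Observation]\label{lem:one}
Let $U$ be any collection of observations, and let $\langle\cdot\rangle$ denote the average over $x$ drawn from the conditional law of $x^0$ given $U$. Let $w=w(x)$ satisfy $|w|\le\delta$. If, given $(x^0,U)$, the variable $D$ has law $P(\cdot\,|\,w(x^0))$, then
\[
\E\ln\langle L_w(D)\rangle=\frac{\E_0S^2}2\,\E\big[\langle w\rangle^2\big]+O(\delta^3).
\]
\end{lem}

\begin{proof}
Given $U$, the variable $D$ has density $1+f:=\langle L_w\rangle$ with respect to $P(\cdot\,|\,0)$. Hence $\E_0f=0$ and
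\[
\E\big[\ln\langle L_w(D)\rangle\,\big|\,U\big]=\E_0\big[(1+f)\ln(1+f)\big].
\]
By \eqref{eq:taylor} and Minkowski's inequality, $\|f-\langle w\rangle S\|_3\le C\delta^2$. It follows that $\E_0|f|^3=O(\delta^3)$ and $\E_0f^2=\langle w\rangle^2\,\E_0S^2+O(\delta^3)$. We conclude with the inequality
\[
\big|(1+y)\ln(1+y)-y-\tfrac12y^2\big|\le\tfrac12|y|^3,\qquad y\ge-1 .
\]
For $y\ge0$ this is Taylor's formula, and for $y<0$ the left side equals $\sum_{k\ge3}|y|^k/(k(k-1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Replace the channels $P_{ij}$ by the Gaussian channels \eqref{eq:gauss}, one pair at a time. At the step for the pair $(i,j)$, let $U$ be the observations on all other pairs, let $Z_U$ be their partition function, and let $w(x)=x_i\cdot x_j/\sqrt N$. By Bayes' rule, the full partition function is $Z_U\langle L_w(D)\rangle$, whichever channel is used on $(i,j)$. The law of $(x^0,U)$ does not depend on that channel. By Lemma~\ref{lem:one}, the step therefore changes $N$ times the free energy by at most
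\[
\frac{\delta^2}2\Big|\frac1{\Delta_{ij}}-a_{ij}\Big|+C\delta^3 .
\]
Sum over $i<j$ and divide by $N$.
\end{proof}

\section{The Lower Bound --- Gaussian Interpolation}\label{sec:lower}

From now on $a_{ij}$ is the cell average in \eqref{eq:profile}, including when $i=j$. The \emph{overlap} of $x,y\in(\R^\kappa)^N$ is the step function $R(x,y)$ equal to $x_iy_i^\trans$ on $T_i$. For $Q\in\cQ$, let $\tilde Q_i=N\int_{T_i}\tilde Q(u)\,du\in\mathbb S_\kappa^+$. Directly from the definitions,
\begin{equation}\label{eq:overlap}
\|R(x,y)\|_\eta^2=\frac1{N^2}\sum_{i,j}a_{ij}(x_i\cdot x_j)(y_i\cdot y_j),\qquad
\big(Q,R(x,y)\big)_\eta=\frac1N\sum_ix_i^\trans\tilde Q_iy_i .
\end{equation}
By the Lebesgue differentiation theorem, the step function with values $\tilde Q_i$ converges to $\tilde Q$ almost everywhere. It is uniformly bounded and $\psi$ is continuous, so for each fixed $Q\in\cQ$,
\begin{equation}\label{eq:phiN}
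\varphi_N(Q):=\frac1N\sum_i\psi(\tilde Q_i)-\frac14\|Q\|_\eta^2\longrightarrow\varphi(Q).
\end{equation}

Fix $Q\in\cQ$, and let $z_1,\dots,z_N$ be standard Gaussian vectors in $\R^\kappa$, independent of each other and of $(x^0,W)$. Consider the Gaussian fields and their covariances
\begin{align*}
G_1(x)&=\sum_{i<j}\sqrt{\frac{a_{ij}}N}\,W_{ij}\,x_i\cdot x_j,&
\xi_1(x,y)&=\frac1N\sum_{i<j}a_{ij}(x_i\cdot x_j)(y_i\cdot y_j),\\
G_0(x)&=\sum_ix_i^\trans\tilde Q_i^{1/2}z_i,&
\xi_0(x,y)&=\sum_ix_i^\trans\tilde Q_iy_i .
\end{align*}
For $t\in[0,1]$, let $\xi_t=t\xi_1+(1-t)\xi_0$ and
\[
H_t(x)=\sqrt t\,G_1(x)+\sqrt{1-t}\,G_0(x)+\xi_t(x,x^0)-\tfrac12\xi_t(x,x).
\]
This is the log-likelihood ratio of $x$ for the observations
\[
\sqrt{ta_{ij}/N}\;x_i^0\cdot x_j^0+W_{ij}\quad(i<j),\qquad\sqrt{1-t}\;\tilde Q_i^{1/2}x_i^0+z_i\quad(i\le N).
\]
The Gibbs measure proportional to $e^{H_t}dP_0^{\otimes N}$ is thus the conditional law of $x^0$ given these observations. Consequently, if $x^1,x^2$ are independent samples from it, we have the \emph{Nishimori identity}
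\begin{equation}\label{eq:nishi}
(x^1,x^0)\overset{d}{=}(x^1,x^2).
\end{equation}
The Hamiltonian $H_1$ does not depend on $Q$. We define the plain and the penalized partition functions
\[
Z_N=\int e^{H_1(x)}\,dP_0^{\otimes N}(x),\qquad
Z_N(Q)=\int e^{H_1(x)-\frac N2\|R(x,x^0)-Q\|_\eta^2}\,dP_0^{\otimes N}(x),
\]
so that $F_N^G(a)=\frac1N\E\ln Z_N$.

\begin{prop}[Two-sided Interpolation]\label{prop:interp}
For all $N$ and $Q\in\cQ$,
\[
\frac1N\E\ln Z_N(Q)-\frac{br^4}N\;\le\;\varphi_N(Q)\;\le\;\frac1N\E\ln Z_N+\frac{br^4}N .
\]
\end{prop}

\begin{proof}
For $\theta\in\{0,1\}$, let
\[
f_\theta(t)=\frac1N\E\ln\int\exp\Big(H_t(x)-\theta t\,\frac N2\|R(x,x^0)-Q\|_\eta^2\Big)\,dP_0^{\otimes N}(x).
\]
Write $\langle\cdot\rangle$ for the average over independent samples $x^1,x^2$ from the corresponding Gibbs measure, and set $R_{\ell,\ell'}=R(x^\ell,x^{\ell'})$. The function $f_\theta$ is continuous on $[0,1]$. At $t=0$ the integral factorizes over the vertices, so
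\[
f_\theta(0)=\frac1N\sum_i\psi(\tilde Q_i),\qquad f_0(1)=\frac1N\E\ln Z_N,\qquad f_1(1)=\frac1N\E\ln Z_N(Q).
\]

Let $\xi'=\xi_1-\xi_0$ and $0<t<1$. Gaussian integration by parts in $(W,z)$, with $x^0$ fixed, gives
\[
\E\Big\langle\frac{G_1(x^1)}{2\sqrt t}-\frac{G_0(x^1)}{2\sqrt{1-t}}\Big\rangle=\frac12\E\big\langle\xi'(x^1,x^1)-\xi'(x^1,x^2)\big\rangle .
\]
The first term on the right cancels the derivative of $-\frac12\xi_t(x,x)$, and we obtain
\[
f_\theta'(t)=\frac1N\E\Big\langle\xi'(x^1,x^0)-\frac12\xi'(x^1,x^2)\Big\rangle-\frac\theta2\E\big\langle\|R_{1,0}-Q\|_\eta^2\big\rangle .
\]
By \eqref{eq:overlap}, for $x,y\in B^N$,
\[
\frac1N\xi'(x,y)=\frac12\|R(x,y)-Q\|_\eta^2-\frac12\|Q\|_\eta^2-\frac1{2N^2}\sum_ia_{ii}|x_i|^2|y_i|^2,
\]
and the last term is at most $br^4/(2N)$ in absolute value. Hence, up to an error of at most $br^4/N$,
\[
f_\theta'(t)+\frac14\|Q\|_\eta^2=\frac{1-\theta}2\,\E\big\langle\|R_{1,0}-Q\|_\eta^2\big\rangle-\frac14\,\E\big\langle\|R_{1,2}-Q\|_\eta^2\big\rangle .
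\]
For $\theta=1$, the right side is non-positive. For $\theta=0$, the two averages are equal by \eqref{eq:nishi}, so it is non-negative. Integrating over $t$ gives the two inequalities.
\end{proof}

The second inequality and \eqref{eq:phiN} give the lower bound
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}F_N^G(a)\ge\sup_{Q\in\cQ}\varphi(Q).
\end{equation}

\section{The Upper Bound --- Removing the Penalty}\label{sec:upper}

In view of the first inequality in Proposition~\ref{prop:interp}, it remains to find $Q\in\cQ$ for which the penalty costs almost nothing. The difficulty is that an overlap need not be symmetric, let alone positive semidefinite.

\subsection{Positivity of the Overlap}
The next lemma holds for an arbitrary measure.

\begin{lem}[Nearly Positive Overlaps]\label{lem:tilt}
For every $\eps>0$ there is $c>0$, depending only on $\eps,\kappa,b,r$, with the following property. For every $N$ and every probability measure $\mu$ on $B^N$, there is $Q\in\cQ_r$ such that
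\[
\mu^{\otimes2}\big\{(x,y):\|R(x,y)-Q\|_\eta\le\eps\big\}\ge c .
\]
\end{lem}

\begin{proof}
\textit{Step 1: A tilt with small covariance.}
Let $\lambda=8\kappa br^2/\eps^2$ and $\Gamma(h)=\ln\int e^{h\cdot x}\,d\mu(x)$ for $h\in\R^{\kappa N}$. Since $\Gamma$ is smooth and grows at most linearly, the function
\[
h\longmapsto\Gamma(h)-\frac N{2\lambda}|h|^2
\]
has a maximizer $h$. Let $d\nu=e^{h\cdot x-\Gamma(h)}d\mu$. The mean of $\nu$ is $m=\nabla\Gamma(h)$, which lies in the convex set $B^N$, and its covariance is $\nabla^2\Gamma(h)$. The first and second order conditions at the maximum read
\begin{equation}\label{eq:max}
h=\frac\lambda N\,m,\qquad\Cov(\nu)\preceq\frac N\lambda\,I .
\end{equation}
The first gives $|h\cdot x|\le\lambda r^2$ on $B^N$, and therefore $\nu\le e^{2\lambda r^2}\mu$.

\smallskip
\textit{Step 2: The overlap under the tilt.}
Take $Q=R(m,m)$, which belongs to $\cQ_r$. By bilinearity,
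\[
R(x,y)-Q=R(x-m,y)+R(m,y-m).
\]
Fix $y\in B^N$. By \eqref{eq:overlap}, the map $v\mapsto\|R(v,y)\|_\eta^2=\|R(y,v)\|_\eta^2$ is a non-negative quadratic form on $\R^{\kappa N}$, with trace $\kappa N^{-2}\sum_ia_{ii}|y_i|^2\le\kappa br^2/N$. By \eqref{eq:max}, its mean at $v=x-m$, for $x\sim\nu$, is at most $\kappa br^2/\lambda=\eps^2/8$. Applying this to both terms,
\[
\iint\|R(x,y)-Q\|_\eta^2\,d\nu(x)\,d\nu(y)\le2\Big(\frac{\eps^2}8+\frac{\eps^2}8\Big)=\frac{\eps^2}2 .
\]
By Markov's inequality, the event in the statement has $\nu^{\otimes2}$-measure at least $1/2$. Its $\mu^{\otimes2}$-measure is then at least $c=\frac12e^{-4\lambda r^2}$.
\end{proof}

\subsection{The Cost of the Penalty}
In this subsection $\langle\cdot\rangle$ is the posterior average for \eqref{eq:gauss}, that is, the Gibbs average for $H_1$. The cost of the penalty is measured by
\[
X_Q=\ln\frac{Z_N(Q)}{Z_N}=\ln\Big\langle e^{-\frac N2\|R(x,x^0)-Q\|_\eta^2}\Big\rangle .
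\]

\begin{lem}[Variance Bound]\label{lem:var}
For $Q\in\cQ_r$ we have $\Var X_Q\le CN$, where $C$ depends only on $b$ and $r$.
\end{lem}

\begin{proof}
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that a square-integrable function $X$ of independent variables satisfies $\Var X\le\frac12\sum_k\E(X-X^{(k)})^2$, where $X^{(k)}$ is obtained by resampling the $k$-th variable. We apply it to the variables $W_{ij}$ and $x_i^0$.

Replacing $W_{ij}$ by $W_{ij}'$ changes $H_1$ by at most $r^2\sqrt{b/N}\,|W_{ij}-W_{ij}'|$. Resampling $x_i^0$ changes $H_1$ by at most $2br^4$. It also moves $R(x,x^0)$ by at most $2\sqrt b\,r^2/N$ in the seminorm $\|\cdot\|_\eta$. As $\|R(x,x^0)-Q\|_\eta\le2\sqrt b\,r^2$, the penalty changes by at most $4br^4$. These bounds are uniform in $x\in B^N$, so they pass to $\ln Z_N$ and $\ln Z_N(Q)$. The Efron--Stein sum thus has fewer than $N^2$ terms of size $O(1/N)$, and $N$ terms of size $O(1)$.
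\end{proof}

\begin{prop}[Upper Bound]\label{prop:upper}
We have $\displaystyle\limsup_{N\to\infty}F_N^G(a)\le\sup_{Q\in\cQ_r}\varphi(Q)$.
\end{prop}

\begin{proof}
Fix $\eps>0$, and let $c$ be given by Lemma~\ref{lem:tilt}.

\smallskip
\textit{Step 1: Finitely many candidates.}
The operator $M\mapsto\tilde M$ is Hilbert--Schmidt on $L^2$, hence compact. The set $\cQ_r$ is bounded in $L^2$, and $\|Q-Q'\|_\eta^2\le2r^2\|\tilde Q-\tilde Q'\|_{L^2}$ on it. So there is a finite set $\cN\subset\cQ_r$, independent of $N$, such that every element of $\cQ_r$ is within $\|\cdot\|_\eta$-distance $\eps$ of $\cN$. Put $\alpha=c/(2|\cN|)$.

\smallskip
\textit{Step 2: One candidate is likely.}
Let $p_Q=\langle\mathbf 1\{\|R(x,x^0)-Q\|_\eta\le2\eps\}\rangle\in[0,1]$. We use \eqref{eq:nishi}, and then Lemma~\ref{lem:tilt} for each realization of the posterior:
\[
\sum_{Q\in\cN}\E\,p_Q=\E\sum_{Q\in\cN}\big\langle\mathbf 1\{\|R(x^1,x^2)-Q\|_\eta\le2\eps\}\big\rangle\ge c .
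\]
Hence for each $N$ there is a deterministic $Q\in\cN$ with $\E\,p_Q\ge2\alpha$. For this $Q$, we have $\PP(p_Q\ge\alpha)\ge\alpha$.

\smallskip
\textit{Step 3: Its penalty is small.}
Since $X_Q\ge-2N\eps^2+\ln p_Q$, the event $\{X_Q\ge-2N\eps^2+\ln\alpha\}$ has probability at least $\alpha$. By Lemma~\ref{lem:var} and Chebyshev's inequality, the event $\{X_Q\le\E X_Q+\sqrt{2CN/\alpha}\}$ has probability at least $1-\alpha/2$. The two events intersect, so
\[
\E X_Q\ge-2N\eps^2+\ln\alpha-\sqrt{2CN/\alpha}.
\]
Together with the first inequality in Proposition~\ref{prop:interp}, this gives
\[
F_N^G(a)=\frac1N\E\ln Z_N(Q)-\frac1N\E X_Q\le\max_{Q'\in\cN}\varphi_N(Q')+2\eps^2+\frac{br^4-\ln\alpha}N+\sqrt{\frac{2C}{\alpha N}} .
\]
Let $N\to\infty$, using \eqref{eq:phiN} on the finite set $\cN$, and then let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:block}}

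\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coordinates of the signal are i.i.d., so relabelling the vertices does not change $F_N(g)$. By Theorem~\ref{thm:univ} and \eqref{eq:profile}, $F_N(g)-F_N^G(a)\to0$. Since $\cQ_r\subset\cQ$, the result follows from \eqref{eq:lower} and Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Split $[0,1]$ into consecutive intervals $J_1,\dots,J_n$ of lengths $\rho_1,\dots,\rho_n$, and set $\eta=1/\Delta_{st}$ on $J_s\times J_t$. This kernel is bounded, non-negative and positive semidefinite. Relabel the vertices so that $I_1,\dots,I_n$ are consecutive intervals of integers. Then $T_i\subset J_s$ for all but $o(N)$ indices $i\in I_s$. Thus $a_{ij}=1/\Delta_{ij}$ for all but $o(N^2)$ pairs, and Hypothesis~\ref{hyp:profile} holds.

For $Q\in\cQ$, let $Q_s=\rho_s^{-1}\int_{J_s}Q(u)\,du\in\mathbb S_\kappa^+$. Then
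\[
\tilde Q=\sum_t\frac{\rho_tQ_t}{\Delta_{st}}\ \text{ on }J_s,\qquad\|Q\|_\eta^2=\sum_{s,t}\frac{\rho_s\rho_t}{\Delta_{st}}\Tr(Q_sQ_t),
\]
so $\varphi(Q)$ is the expression in braces in \eqref{eq:block}. Every choice of $Q_1,\dots,Q_n$ arises from a step function $Q$, and Theorem~\ref{thm:main} gives \eqref{eq:block}.
\end{proof}

\end{document}
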